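\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loss}{\mathrm{loss}}

\title{A Short Proof of the LP/SDP Hierarchy Lower Bounds\\ for Decoding Random LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghazi and Lee proved that linearly many rounds of the Sherali-Adams hierarchy correct only an $O(1/d_c)$ fraction of errors on a random $(d_v,d_c)$-regular LDPC code. They proved the same for the Lasserre hierarchy when $d_c=3\cdot2^i+3$. We give one short, self-contained proof of both theorems, with their exact constants. It applies to the Lasserre hierarchy for every $d_c\ge5$.

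The main step is a choice of \emph{closed sets} of variables such that a constraint contained in neither of two closed sets has no effect on their joint distribution. This takes one counting inequality, and it yields both the consistency and the positive semidefiniteness of the solution. The proof needs no change of alphabet, no finite fields and no earlier hierarchy lower bound.
\end{abstract}

\section{Introduction}

A $(d_v,d_c)$-regular low-density parity-check (LDPC) code \cite{Gal62} is given by $m\le n$ parity checks on $n$ bits, with $d_c$ bits in each check and $d_v$ checks on each bit. On a random such code, the linear programming decoder of Feldman, Wainwright and Karger \cite{FWK05} corrects an $\Omega(1/d_c)$ fraction of errors when $d_v$ is large enough \cite{FMS07}. At a fixed rate, exhaustive search corrects a fraction that stays bounded away from $0$ as $d_c$ grows. Ghazi and Lee \cite{GL14} showed that the Sherali-Adams and Lasserre hierarchies do not close this gap.

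We use their ensemble. Each variable has $d_v$ sockets, each check has $d_c$ sockets, and the two sets of $nd_v=md_c$ sockets are joined by a uniformly random perfect matching. Parallel edges then cancel in pairs. The degrees are fixed and $n\to\infty$.

\begin{theorem}[Lower bounds in both hierarchies]\label{thm:main}
For every $d_c\ge5$ there is $\eta>0$ such that, for every $d_v$, the following holds with high probability for a random $(d_v,d_c)$-LDPC code. For every received vector and every even $q$ with $2\le q\le d_c-3$, there is a solution of value $1/q$ to $\eta n$ rounds of the Lasserre hierarchy, and hence of the Sherali-Adams hierarchy. In particular, both decoders fail whenever more than $n/q$ bits are in error.
\end{theorem}

Taking $q=d_c-3$, $q=d_c-4$ and $q=2^i$ gives the two main theorems of \cite{GL14}.

\begin{cor}[Theorems 1 and 2 of \cite{GL14}]
With high probability, for every received vector:
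\begin{itemize}
\item If $d_c\ge5$, then $\eta n$ rounds of Sherali-Adams have a solution of value $1/(d_c-3)$ when $d_c$ is odd, and $1/(d_c-4)$ when $d_c$ is even.
\item If $d_c=3\cdot2^i+3$ with $i\ge1$, then $\eta n$ rounds of Lasserre have a solution of value $3/(d_c-3)$.
\end{itemize}
\end{cor}

The original proof passes to a larger alphabet and treats the two hierarchies separately. For Sherali-Adams, it solves six linear systems and adapts a theorem of Benabbas, Georgiou, Magen and Tulsiani \cite{BGMT12}. For Lasserre, it builds cosets from point configurations in $\mathbb F_q^2$ and $\mathbb F_q^3$ and adapts the resolution-width lower bounds of \cite{Sch08,Tul09,Cha13}.

Later work showed that pairwise independence suffices for Lasserre, with no group structure. Barak, Chan and Kothari \cite{BCK15} proved this for expanding instances of high girth. Kothari, Mori, O'Donnell and Witmer \cite{KMOW17} removed the girth condition, and Chan, Ng and Peng \cite{CNP24} simplified their construction. Building on the latter framework, Chan, d'Orsi and Xu \cite{CDX26} allowed non-uniform marginals. These works are the closest to ours. The extension to all $d_c$, which \cite{GL14} left open, is within reach of their machinery, but invoking it would only move the difficult step, positive semidefiniteness, into a citation. Our contribution is a short proof that includes this step.

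The argument also gives the third theorem of \cite{GL14}, without the assumption that $k-1$ is a prime power.

\begin{theorem}\label{thm:hvc}
For all $k\ge3$ and $0<\epsilon<1$ there are $\beta,\eta>0$ with the following property. With high probability, a random $k$-uniform hypergraph with $n$ vertices and $\beta n$ edges has no vertex cover smaller than $(1-\epsilon)n$, while $\eta n$ rounds of Lasserre have a solution of total weight $n/(k-1)$.
\end{theorem}

\subsection{Proof Techniques}

We start from independent bits of mean $p=1/q$. To define a distribution on a small set of variables, we enlarge it to a closed set and multiply by one pairwise independent density for each constraint inside. This is the construction of \cite{BGMT12}, written with densities as in \cite{CDX26}. Pairwise independence lets us delete a constraint whenever all but two of its variables occur nowhere else.

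The usual obstacle to positive semidefiniteness is that two closed sets can be correlated through constraints lying in neither. In \cite{BCK15}, for example, this is handled with a ball around each monomial and a specially designed order for Gram-Schmidt orthogonalization. We choose the closed sets so that the obstacle does not arise. A set is closed if every small family of remaining constraints of arity $k$ covers more than $k-3/2$ outside variables per constraint. Adding this inequality for two closed sets leaves more than
\[
(k-3/2)+(k-3/2)-k=k-3
\]
variables per constraint that lie in neither set and occur only once. So some constraint can be deleted, and by induction all of them can. Two closed sets therefore interact only through their intersection, which is again closed. Positive semidefiniteness follows by adding the closed sets one at a time, smallest first.

Several ingredients are borrowed. Enlarging a set to restore expansion appears in \cite{AR01,BGMT12}. We do it by minimizing a potential, as in Hrushovski's predimension method \cite{Hru93}; a similar accounting appears in \cite{KMOW17}. Deriving positivity from conditional independence and local orthogonalization is the strategy of \cite{BCK15,KMOW17,CNP24}, and our induction is a form of the Efron-Stein decomposition \cite{ES81}. The step we offer as new is Lemma~\ref{lem:two}, on two closed sets at the threshold $3/2$.\footnote{We have not made a line-by-line comparison with the construction in \cite{CNP24}.}

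For the parity constraints, we take the two simplest distributions of \cite{GL14} and pad them with independent bits. This replaces all the other distributions and cosets in that paper.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:solutions} builds Lasserre solutions for expanding instances, and Section~\ref{sec:ldpc} deduces Theorem~\ref{thm:main}. Appendix~\ref{sec:graphs} contains the routine union bound for expansion, and Appendix~\ref{sec:hvc} proves Theorem~\ref{thm:hvc}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Constraints and Expansion.}
An instance $(V,\calc)$ consists of $n$ Boolean variables and a family of constraints. A constraint $C$ has a set $E_C\subseteq V$ of variables and a set of satisfying assignments in $\bool^{E_C}$. Its \emph{arity} is $|E_C|$. For $A\subseteq V$ and $F\subseteq\calc$, put
\[
\calc(A)=\{C\in\calc:E_C\subseteq A\},\qquad N(F)=\bigcup_{C\in F}E_C,\qquad \loss(F)=\sum_{C\in F}|E_C|-|N(F)|.
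\]
The instance is \emph{$(s,\alpha)$-expanding} if $\loss(F)\le\alpha|F|$ whenever $|F|\le s$.

\paragraph{Biased Pairwise Independent Distributions.}
A distribution on $\bool^k$ is \emph{$p$-biased pairwise independent} if $\Pr[x_i=1]=p$ and $\Pr[x_i=x_j=1]=p^2$ for all $i\ne j$.

\paragraph{Sherali-Adams Hierarchy.}
A solution to $t$ rounds is a \emph{$t$-local distribution}. This is a family of probability distributions $X_S$ on $\bool^S$, for $|S|\le t$, such that $X_S$ is the marginal of $X_T$ whenever $S\subseteq T$. We take $t$ to be at least the largest arity, and require each $X_{E_C}$ to be supported on assignments satisfying $C$. The \emph{value} of the solution is $\frac1n\sum_vX_{\{v\}}(1)$. The solution is \emph{$p$-biased} if $X_{\{v\}}(1)=p$ for all $v$.

\paragraph{Lasserre Hierarchy.}
A solution to $t$ rounds is a $2t$-local distribution as above, together with vectors $V_S(\alpha)$ for $|S|\le t$ and $\alpha\in\bool^S$. The inner product $\langle V_S(\alpha),V_T(\beta)\rangle$ must equal the probability under $X_{S\cup T}$ that $x_S=\alpha$ and $x_T=\beta$. Discarding the vectors leaves a Sherali-Adams solution of the same value.

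\paragraph{Nearest Codeword.}
Given a received vector $y$, the variable $x_v$ records whether bit $v$ is flipped. Each check $C$ imposes $\sum_{v\in E_C}x_v\equiv\sum_{v\in E_C}y_v\pmod 2$. The decoder minimizes the value over the relaxation, and it succeeds when the true error pattern is the unique optimum.

\section{Solutions from Pairwise Independent Distributions}\label{sec:solutions}

This section proves the following statement from first principles.

\begin{theorem}\label{thm:general}
Let $0<p<1$, and let $s,t,k$ be integers with $3\le k\le t\le s/(40k)$. Let $(V,\calc)$ be a $(2s,5/4)$-expanding instance with arities between $3$ and $k$. Suppose that the satisfying assignments of each constraint $C$ support a $p$-biased pairwise independent distribution $\mu_C$. Then there is a $p$-biased solution to $t$ rounds of the Lasserre hierarchy.
\end{theorem}

\paragraph{Closed Sets.}
Put $w(F)=\sum_{C\in F}(|E_C|-3/2)$, so that $|N(F)|-w(F)=\frac32|F|-\loss(F)$. Expansion gives
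\begin{equation}\label{eq:exp}
|N(F)|-w(F)\ \ge\ \max\{1,|F|/4\}\qquad\text{for }1\le|F|\le2s.
\end{equation}
For $|F|=1,2,3$ this uses that the loss is at most $0,2,3$ respectively. Call $A\subseteq V$ \emph{closed} if $|\calc(A)|\le s$ and
\begin{equation}\label{eq:closed}
|N(F)\setminus A|>w(F)\qquad\text{for all }F\subseteq\calc\setminus\calc(A)\text{ with }1\le|F|\le s.
\end{equation}
By \eqref{eq:exp}, the empty set is closed, and a singleton satisfies \eqref{eq:closed} with $\ge$ in place of $>$.

\begin{lemma}\label{lem:closed}
(a) Every $S\subseteq V$ with $|S|\le s/4$ lies in a closed set of size at most $5k|S|$.
(b) The intersection of two closed sets is closed.
\end{lemma}

\begin{proof}
(a) Among families of at most $2s$ constraints, let $F_0$ be a largest minimizer of $\Delta(F)=|S\cup N(F)|-w(F)$. Put $A=S\cup N(F_0)$. By \eqref{eq:exp},
\[
|F_0|/4\le\Delta(F_0)\le\Delta(\emptyset)=|S|.
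\]
Hence $|F_0|\le4|S|\le s$ and $|A|\le5k|S|$. If $F$ is disjoint from $F_0$ and $1\le|F|\le s$, the choice of $F_0$ gives
\[
0<\Delta(F_0\cup F)-\Delta(F_0)=|N(F)\setminus A|-w(F).
\]
The case $|F|=1$ shows that $\calc(A)=F_0$, and the general case is then \eqref{eq:closed}.

(b) Let $A,B$ be closed. Clearly $|\calc(A\cap B)|\le s$. Given $F\subseteq\calc\setminus\calc(A\cap B)$ with $1\le|F|\le s$, put $F_1=F\setminus\calc(A)$ and $F_2=F\cap\calc(A)$. Then $F_2$ is disjoint from $\calc(B)$, and $N(F_2)\subseteq A$. Since $F_1$ or $F_2$ is nonempty,
\[
|N(F)\setminus(A\cap B)|\ \ge\ |N(F_1)\setminus A|+|N(F_2)\setminus B|\ >\ w(F_1)+w(F_2)=w(F).\qedhere
\]
\end{proof}

\paragraph{Deleting Constraints.}
Throughout, $\E$ denotes expectation over independent bits $(x_v)_{v\in V}$ of mean $p$. Let $H_A$ be the space of real functions on $\bool^V$ that depend only on $x_A$. Let $\phi_C\in H_{E_C}$ be the density of $\mu_C$ with respect to these independent bits, and put $\phi_F=\prod_{C\in F}\phi_C$. Pairwise independence says that
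\begin{equation}\label{eq:avg}
\text{averaging $\phi_C$ over all but at most two of its variables gives the constant $1$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $A$ be closed, let $B$ be closed or a singleton, and let $D\supseteq A\cup B$ be closed. Then
\[
\E[h\,\phi_{\calc(D)}]=\E[h\,\phi_{\calc(A)\cup\calc(B)}]\qquad\text{for all }h\in H_{A\cup B}.
\]
\end{lemma}

\begin{proof}
Put $h'=h\,\phi_{\calc(A)\cup\calc(B)}\in H_{A\cup B}$. Let $F$ be any nonempty subfamily of $\calc(D)\setminus(\calc(A)\cup\calc(B))$, so that $|F|\le s$. It suffices to find one constraint whose deletion from $F$ leaves $\E[h'\phi_F]$ unchanged, since we can then repeat until none remains.

For $v\in N(F)$, let $d(v)\ge1$ be the number of constraints of $F$ containing $v$. Call $v$ \emph{free} if $d(v)=1$ and $v\notin A\cup B$. Then
\[
\one[v\text{ is free}]\ \ge\ \one[v\notin A]+\one[v\notin B]-d(v).
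\]
Sum over $v\in N(F)$, and apply \eqref{eq:closed} to $A$ and its non-strict form to $B$. The number of free variables is at least
\[
|N(F)\setminus A|+|N(F)\setminus B|-\sum_{C\in F}|E_C|\ >\ 2w(F)-\sum_{C\in F}|E_C|\ =\ \sum_{C\in F}(|E_C|-3).
\]
So some $C\in F$ has at least $|E_C|-2$ free variables. They occur in no factor of $h'\phi_F$ other than $\phi_C$. By \eqref{eq:avg}, averaging over them deletes $\phi_C$.
\end{proof}

\paragraph{Consistency.}
Taking $A=B=\emptyset$ and $h=1$ in Lemma~\ref{lem:two} shows that $\phi_{\calc(D)}$ is a probability density for every closed $D$. If $S$ lies in two closed sets $D$ and $D'$, taking $A=B=D\cap D'$ shows that their densities give the same expectation to $\prod_{v\in S}x_v$. Let $L(\prod_{v\in S}x_v)$ be this common value, or $0$ if $S$ lies in no closed set. Extend $L$ linearly to all functions on $\bool^V$. Since the monomials with $S\subseteq D$ span $H_D$,
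\begin{equation}\label{eq:L}
L(h)=\E[h\,\phi_{\calc(D)}]\qquad\text{for all closed }D\text{ and all }h\in H_D.
\end{equation}

\paragraph{Positivity.}
List the closed sets of size at most $s/8$ as $A_1,\dots,A_r$, in nondecreasing order of size. Put $U_0=\{0\}$ and $U_i=H_{A_1}+\dots+H_{A_i}$.

\begin{lemma}\label{lem:psd}
For every $i$ and every $u\in U_i$, we have $L(u^2)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Put $A=A_i$ and $W=H_A\cap U_{i-1}$. Write $u=f+u'$ with $f\in H_A$ and $u'\in U_{i-1}$. By \eqref{eq:L}, on $H_A$ the form $L(fg)$ is the $L^2$ product of a true probability distribution. Moving a least-squares approximation of $f$ in $W$ from $f$ to $u'$, we may assume that $L(fg')=0$ for all $g'\in W$.

We claim that $L(fg)=0$ for all $g\in U_{i-1}$. By linearity, assume $g\in H_B$, where $B=A_j$ and $j<i$. As $|A\cup B|\le s/4$, some closed set contains $A\cup B$. So \eqref{eq:L} and Lemma~\ref{lem:two} give
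\[
L(fg)=\E\big[f\phi_{\calc(A)}\cdot g\,\phi_{\calc(B)\setminus\calc(A)}\big]=\E\big[f\phi_{\calc(A)}\cdot g'\big]=L(fg'),
\]
where $g'\in H_{A\cap B}$ is the average of $g\,\phi_{\calc(B)\setminus\calc(A)}$ over the variables in $B\setminus A$. The set $A\cap B$ is closed. It is smaller than $A$, because $B\ne A$ and $|B|\le|A|$. Hence it comes earlier in the list, so $g'\in W$ and $L(fg')=0$. This proves the claim.

Therefore $L(u^2)=L(f^2)+L(u'^2)$. The first term is nonnegative by \eqref{eq:L}, and the second by induction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:general}.}
For $|S|\le2t$, put $X_S(\alpha)=L(\one[x_S=\alpha])$. Such an $S$ lies in a closed set, so $X_S$ is a probability distribution by \eqref{eq:L}. These distributions are consistent because $L$ is linear. When $S=E_C$, the density in \eqref{eq:L} has the factor $\phi_C$, which vanishes on assignments violating $C$. Lemma~\ref{lem:two} with $A=\emptyset$ and $B=\{v\}$ gives $X_{\{v\}}(1)=\E[x_v]=p$.

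If $|S|\le t$, then $S$ lies in a closed set of size at most $5kt\le s/8$, so $\one[x_S=\alpha]\in U_r$. By Lemma~\ref{lem:psd}, the matrix with entries $L(\one[x_S=\alpha]\,\one[x_T=\beta])$, for $|S|,|T|\le t$, is positive semidefinite. It is thus the Gram matrix of the required vectors $V_S(\alpha)$. \qed

\section{Decoding Random $(d_v,d_c)$-LDPC Codes}\label{sec:ldpc}

To apply Theorem~\ref{thm:general}, we need expansion and a distribution for each parity constraint. The first is standard and is proved in Appendix~\ref{sec:graphs}.

\begin{lemma}\label{lem:graph}
There is $\gamma>0$, depending only on $d_c$, such that with high probability a random $(d_v,d_c)$-LDPC code is $(\gamma n,5/4)$-expanding and all its checks have arity $d_c$ or $d_c-2$.
\end{lemma}

\begin{lemma}\label{lem:parity}
Let $q\ge2$ be even, $k\ge q+1$ and $b\in\bool$. The vectors in $\bool^k$ whose weight has parity $b$ support a $(1/q)$-biased pairwise independent distribution.
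\end{lemma}

\begin{proof}
Put $p=1/q$. We begin with two distributions on $\bool^{q+1}$, taken from \cite[Section 4.1]{GL14}.
\begin{itemize}
\item $\mu_0$ gives mass $p^2$ to each vector of weight two, and mass $(1-p)/2$ to the zero vector.
\item $\mu_1$ gives mass $p-p^2$ to each vector of weight one, and mass $p^2$ to the all-ones vector.
\end{itemize}
Both have total mass $1$, since $(q+1)p=1+p$. In both, two given coordinates are simultaneously $1$ with probability $p^2$. One given coordinate is $1$ with probability $qp^2=p$ under $\mu_0$, and $(p-p^2)+p^2=p$ under $\mu_1$. Weights are even under $\mu_0$, and odd under $\mu_1$ because $q+1$ is odd.

Now draw the last $k-q-1$ bits independently with mean $p$. Then draw the first $q+1$ bits from whichever of $\mu_0,\mu_1$ makes the total parity $b$. Conditioned on any values of the last bits, any two of the first bits are independent with mean $p$. Hence every pair of the $k$ bits is independent with mean $p$.
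\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Fix a code satisfying Lemma~\ref{lem:graph}; this condition does not involve the received vector. For any received vector, each constraint prescribes the parity of at least $d_c-2\ge q+1\ge3$ bits, so Lemma~\ref{lem:parity} applies to it. Use Theorem~\ref{thm:general} with
\[
p=1/q,\qquad k=d_c,\qquad s=\lfloor\gamma n/2\rfloor,\qquad t=\lceil\eta n\rceil,\qquad\text{where }\eta=\gamma/(100d_c).
\]
For large $n$ we have $k\le t\le s/(40k)$, and we obtain a solution of value $1/q$. If more than $n/q$ bits are in error, the true error pattern has value greater than $1/q$, so it is not optimal. \qed

\section{Conclusion}

Both lower bounds of Ghazi and Lee follow from one deletion lemma for pairs of closed sets. That lemma gives the normalization, consistency, bias and positivity of the solution. Randomness enters only through Lemma~\ref{lem:graph}. The proof therefore also applies to any family of $(\Omega(n),5/4)$-expanding codes whose check degrees are bounded and at least $q+1$, for an even $q\ge2$.

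\appendix

\section{Properties of Random LDPC Codes}\label{sec:graphs}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Write $k=d_c$ and suppose $m\le\beta n$ with $\beta\ge1$. For codes $\beta=1$; the general case is used in Appendix~\ref{sec:hvc}. Put $K=e\beta2^kk^{5/4}$ and $\gamma=(2K)^{-4}\le1/k$.

Fix a family $F$ of $j\le\gamma n$ checks, and reveal the partners of its $kj$ sockets one at a time. Call a step a \emph{repeat} if it reaches a variable already seen. After $i<kj\le n$ steps, the conditional probability of a repeat is at most
\[
\frac{id_v-i}{nd_v-i}\le\frac in\le\frac{kj}n.
\]
A union bound over $F$ and the positions of the repeats shows that some such family has more than $5|F|/4$ repeats with probability at most
\[
\sum_{1\le j\le\gamma n}\Big(\frac{e\beta n}j\Big)^j2^{kj}\Big(\frac{kj}n\Big)^{5j/4}=\sum_{1\le j\le\gamma n}\big(K(j/n)^{1/4}\big)^j.
\]
The $j$-th term is at most $2^{-j}$, and it tends to $0$ for fixed $j$. So the sum is $o(1)$.

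Assume that no such family exists. The number of repeats of $F$ is $\sum_v\max\{e_F(v)-1,0\}$, where $e_F(v)$ counts the edges between $v$ and $F$. Cancelling parallel edges cannot increase this sum, and afterwards it equals $\loss(F)$. This proves expansion. Finally, a single check has at most one repeat, so its arity after cancellation is $k$ or $k-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hvc} for Hypergraph Vertex Cover}\label{sec:hvc}

Take $\beta=\lceil2\epsilon^{-k}\rceil$, with the edges independent and uniform. For large $n$, a fixed set of at least $\epsilon n$ vertices contains a random edge with probability at least $\epsilon^k/2$. It therefore contains none of the $\beta n$ edges with probability at most $e^{-n}$. There are at most $2^n$ such sets, so with high probability every vertex cover has size at least $(1-\epsilon)n$.

For expansion, give each edge a random order and reveal the vertices of a family of edges one at a time. After $i<n$ steps, $a$ of them in the current edge, a repeat has probability at most $(i-a)/(n-a)\le i/n$. So the union bound of Appendix~\ref{sec:graphs} gives $(\gamma n,5/4)$-expansion with high probability.

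For $q=k-1$, even or odd, the distribution $\mu_1$ in the proof of Lemma~\ref{lem:parity} is $(1/q)$-biased pairwise independent. It never outputs the zero vector, so it satisfies the covering constraint. Theorem~\ref{thm:general} now gives a $\frac1{k-1}$-biased solution to $\eta n$ rounds, with $\eta=\gamma/(100k)$. \qed

\end{document}
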